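\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\Gg}{\mathcal{G}}
\newcommand{\Kk}{\mathcal{K}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\Tt}{\mathcal{T}}
\newcommand{\Aff}{\operatorname{Aff}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\Orb}{\operatorname{Orb}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{examples}[thm]{Examples}
\numberwithin{equation}{section}

\begin{document}

\title[$C^*$-superrigidity and dilation matrices]
{$C^*$-superrigidity of the groups associated to\\ integer dilation matrices}
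\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a non-singular $d\times d$ integer matrix with no eigenvalues on the unit circle and at least two outside it. We prove that the ascending HNN extension of $\Z^d$ by $A$ is determined, among all discrete groups, by its reduced $C^*$-algebra. This covers the wavelet group of every dilation matrix with $d\geq2$, and the polycyclic group $\Z^d\rtimes_A\Z$ of every hyperbolic automorphism with $d\geq3$. We deduce that the Stacey crossed products of these dilation matrices are classified by shift equivalence over $\Z$.
\end{abstract}

\maketitle

\section{Introduction}

A non-singular matrix $A\in M_d(\Z)$ gives a covering map of the torus $\T^d=\R^d/\Z^d$, and hence an endomorphism $\alpha_A$ of $C(\T^d)$. There is more than one crossed product by $\alpha_A$, and for each of them one would like to know how much of $A$ it remembers. Suppose that $A$ is a \emph{dilation matrix}, so that all its eigenvalues lie outside the unit circle. Exel, an Huef and Raeburn \cite{EaHR} answered the question for Exel's crossed product $C(\T^d)\rtimes_{\alpha_A,L}\N$: it is a Kirchberg algebra, and they found its $K$-theory. Their formulas show that a great deal is forgotten. For example, the matrices $\big(\begin{smallmatrix}2&n\\0&2\end{smallmatrix}\big)$ all give the same algebra.

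Here we answer the question for Stacey's crossed product $C(\T^d)\times_{\alpha_A}\N$ \cite{St}. Up to a transpose, this is the $C^*$-algebra of the group
\[
G_A=\langle\,\Z^d,t: tkt^{-1}=Ak\text{ for }k\in\Z^d\,\rangle=\Big(\bigcup_{n\geq0}A^{-n}\Z^d\Big)\rtimes_A\Z .
\]
For a dilation matrix, $G_A$ is the \emph{wavelet group}, and $C^*(G_A)$ is the $C^*$-algebra generated by the translation and dilation operators on $L^2(\R^d)$ \cite{LPT}. This algebra has many ideals and many finite-dimensional representations, so the classification theory used in \cite{EaHR} does not apply.

A discrete group $G$ is \emph{$C^*$-superrigid} if every discrete group $H$ with $C^*_r(H)\cong C^*_r(G)$ is isomorphic to $G$. Ioana, Popa and Vaes \cite{IPV} raised the question of whether torsion-free groups have this property. Curda, Hua and Slutsky \cite{CHS} have recently shown that free groups do not, and there are non-amenable groups which do because their von Neumann algebras are rigid \cite{CI}. The amenable examples recorded in \cite{CHS} are the torsion-free abelian groups \cite{Sch} and some close relatives, such as the finitely generated torsion-free $2$-step nilpotent groups \cite{ER} and the free nilpotent groups \cite{O}.

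We say that a non-singular integer matrix is \emph{hyperbolic} if it has no eigenvalues of modulus $1$. Our main result, Theorem~\ref{thm-main}, says that \emph{$G_A$ is $C^*$-superrigid whenever $A$ is hyperbolic and has at least two eigenvalues outside the unit circle}, counted with multiplicity. Thus all wavelet groups in dimension $d\geq2$ are $C^*$-superrigid, and so are all the groups $\Z^d\rtimes_A\Z$ with $A\in GL_d(\Z)$ hyperbolic and $d\geq3$. These groups have exponential growth. They are amenable with infinite conjugacy classes, so they all have the same von Neumann algebra.

The main step is dynamical. We have $C^*(G_{A^T})=C(X_A)\rtimes_\sigma\Z$ for an automorphism $\sigma$ of a solenoid $X_A$, and we prove in Theorem~\ref{thm-dyn} that for every automorphism $\tau$ of a compact metrisable abelian group $Y$,
\[
C(X_A)\rtimes_\sigma\Z\cong C(Y)\rtimes_\tau\Z\ \Longrightarrow\ (X_A,\sigma)\cong(Y,\tau^{\pm1}).
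\]
For isomorphisms which carry $C(X_A)$ onto $C(Y)$, conclusions of this kind go back to Tomiyama \cite{T} (see also \cite{CRST}). We make no such assumption, and without it the analogous statement fails for minimal affine maps of tori \cite{Ph}.

Our argument starts from the irreducible representations whose ranges contain the compact operators. These come from non-recurrent orbits, so an isomorphism matches such orbits, and a theorem of Green \cite{G} shows that it does so continuously on suitable compact sets. We construct a network of self-affine arcs in $X_A$ which consists of non-recurrent points and is invariant under a copy of $\Z^d$. By examining the matching near this network at finer and finer scales, we show that it converts translations into affine maps of $Y$. From these maps we build an isomorphism of homoclinic groups, and this determines $Y$. The case of exactly two expanding directions is the hardest, because then the network separates the leaves in which it lies.

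\section{Crossed products by automorphisms}

\subsection{Ideals and orbits}
Let $\sigma$ be a homeomorphism of a compact metric space $X$. A closed set $F$ with $\sigma F=F$ gives an ideal $I_F=C_0(X\setminus F)\rtimes\Z$, and a point $x$ gives a regular representation $\pi_x$ of $C(X)\rtimes\Z$ on $\ell^2(\Z)$, in which $f\in C(X)$ acts diagonally with entries $f(\sigma^nx)$. We use the following standard facts (see \cite[Chapter~8]{W}). The kernel of $\pi_x$ is $I_{\overline{\Orb(x)}}$, and $I_F=\bigcap_{x\in F}\ker\pi_x$. For aperiodic points the $\pi_x$ are irreducible, and two are equivalent exactly when the points have the same orbit. An orbit $O$ of length $n$ has $C(O)\rtimes\Z\cong M_n(C(\T))$, and so gives a circle of $n$-dimensional irreducible representations. Every primitive ideal comes from one of these circles or from an aperiodic point.

For $Z\subset X$, we write $\omega^\pm(Z)$ for the set of limits of sequences $\sigma^{n_i}z_i$ with $z_i\in Z$ and $n_i\to\pm\infty$, and $\omega(Z)=\omega^+(Z)\cup\omega^-(Z)$. We say that $Z$ is \emph{tame} if
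\[
\inf\{\dist(\sigma^nz,z):z\in Z,\ n\neq0\}>0,
\]
and that a point $x$ is tame if $\{x\}$ is. Closures and finite unions of tame sets are tame.

In the next two lemmas, $\tau$ is a homeomorphism of a compact metric space $Y$, $\theta:C(X)\rtimes_\sigma\Z\to C(Y)\rtimes_\tau\Z$ is an isomorphism, and $\sigma$ has only finitely many orbits of each finite length.

\begin{lemma}\label{lem-ideals}
\textnormal{(1)} There is an isomorphism $F\mapsto F'$ between the lattices of closed invariant subsets of $X$ and $Y$ such that $\theta(I_F)=I_{F'}$. It matches the orbits of each finite length.

\smallskip
\textnormal{(2)} There is a bijection $\Orb(x)\mapsto\Theta(x)$ between the orbits of tame points in $X$ and in $Y$ such that $\pi_y\circ\theta$ is equivalent to $\pi_x$ for $y\in\Theta(x)$. For such $y$ we have $\overline{\Orb(x)}{}'=\overline{\Orb(y)}$ and $\omega(x)'=\omega(y)$.
\end{lemma}

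\begin{proof}
(1) The $n$-dimensional part of the spectrum is a finite disjoint union of circles. Each orbit of length $n$ in $Y$ gives an embedded circle in this space, which must be a component. The primitive ideals of infinite codimension are the $\ker\pi_x$ with $x$ aperiodic. So $\theta$ carries $\{\ker\pi_x:x\in X\}$ onto $\{\ker\pi_y:y\in Y\}$, and (1) follows on taking intersections.

(2) An aperiodic point $x$ is tame if and only if the range of $\pi_x$ contains the compact operators. Indeed, if $x$ is tame then some $\pi_x(f)$ has rank one. Conversely, if $\pi_x(a)$ is the projection onto the $0$th basis vector, then the conditional expectation of $a$ is a continuous function which is $1$ at $x$ and $0$ on the rest of the orbit. Irreducible representations whose ranges contain the compacts are determined by their kernels, so we get $\Theta$. The last formula holds because $\omega(x)$ is the largest proper closed invariant subset of $\overline{\Orb(x)}$.
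\end{proof}

A \emph{lift} on a tame set $Z$ is a continuous map $\Phi:Z\to Y$ such that $\Phi(z)\in\Theta(z)$.

\begin{lemma}\label{lem-cover}
Let $Z\subset X$ be compact and tame, and give $\Ee_Z=\{(z,y):z\in Z,\ y\in\Theta(z)\}$ the topology from $X\times Y$. Then $\Ee_Z\to Z$ is a covering map. Every lift $\Phi$ on $Z$ satisfies $\omega(\Phi(Z))\subset\omega(Z)'$.
\end{lemma}

\begin{proof}
Both assertions are local, so we may suppose that $Z$ is small enough for the sets $\sigma^nZ$ with $n\neq0$ to stay a fixed distance from $Z$. Then $O=\bigcup_n\sigma^nZ\cong Z\times\Z$ is the complement of $\omega(Z)$ in the closed invariant set $F=\overline O$. With $O'=F'\setminus\omega(Z)'$, the isomorphism $\theta$ gives
\[
C_0(O')\rtimes\Z\cong C_0(O)\rtimes\Z\cong C(Z)\otimes\Kk(\ell^2(\Z)).
\]
This algebra has no finite-dimensional representations, so $\Z$ acts freely on $O'$. A second-countable free transformation group whose $C^*$-algebra has continuous trace is proper \cite[Theorem~17]{G}, and its orbit space is then the spectrum. So $O'=\bigcup_{z\in Z}\Theta(z)$, the natural map $O'\to Z$ is a covering, and $\Ee_Z$ is its graph. By properness, the sets $\tau^n\Phi(Z)$ eventually leave each compact subset of $O'$.
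\end{proof}

\subsection{Expansive automorphisms and solenoids}
Let $\tau$ be an automorphism of a compact metrisable abelian group $Y$, and write $|y|$ for the distance from $y$ to $0$ in a translation-invariant metric. Recall that $\tau$ is \emph{expansive} if some neighbourhood of $0$ contains no non-zero orbit. We set
\[
W^s(Y)=\{y:\tau^ny\to0\text{ as }n\to\infty\},\qquad W^u(Y)=\{y:\tau^{-n}y\to0\text{ as }n\to\infty\}.
\]
The \emph{homoclinic group} $\Delta(Y)=W^s(Y)\cap W^u(Y)$ is a module over $R=\Z[t,t^{-1}]$, with $t$ acting as $\tau$. The next lemma belongs to the theory developed in \cite{LS,ES}, and we give a proof in the form we need.

\begin{lemma}\label{lem-exp}
Suppose that $Y$ is connected and $\tau$ is expansive.

\smallskip
\textnormal{(1)} The module $\Delta(Y)$ is countable, and determines $(Y,\tau)$ up to isomorphism.

\smallskip
\textnormal{(2)} There exists $\epsilon_0>0$ such that each $y$ near $0$ has a unique decomposition $y=y^++y^-$ with $\sup_{n\geq0}|\tau^{\pm n}y^\pm|\leq\epsilon_0$. These suprema tend to $0$ with $y$, the points $y^\pm$ depend continuously on $y$, and $y^+\in W^s(Y)$, $y^-\in W^u(Y)$.
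\end{lemma}

\begin{proof}
By expansiveness, the iterates of finitely many characters separate points, so the $R$-module $\widehat Y$ is finitely generated. It has no $\Z$-torsion because $Y$ is connected. The ring $R$ is regular of dimension $2$ and each maximal ideal contains a prime number, so the Auslander--Buchsbaum formula shows that $\widehat Y$ has projective dimension at most $1$. Finitely generated projective $R$-modules are free \cite{Sw}. Hence $\widehat Y$ is the cokernel of an injective matrix $P^T:R^{l'}\to R^l$, and we can identify $\tau$ with the shift on
\[
Y=\{y\in(\R^l/\Z^l)^\Z:P(\tau)y=0\}.
\]
If $P(z)v=0$ with $|z|=1$ and $v\neq0$, then small multiples of the real or imaginary part of $(z^nv)_n$ contradict expansiveness. So $l'=l$, and by Wiener's lemma $P(\tau)$ is invertible on $\ell^\infty(\Z,\R^l)$, with inverse given by convolution with an $\ell^1$ sequence.

(1) The homoclinic points are represented by the $\tilde y\in c_0(\Z,\R^l)$ for which $P(\tau)\tilde y$ is integer-valued, and hence finitely supported. Thus $\Delta(Y)\cong\coker P$, and $\widehat Y=\coker P^T\cong\operatorname{Ext}^1_R(\Delta(Y),R)$.

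(2) Represent $y$ by $\tilde y$ with entries in $[-\frac12,\frac12]$. The integer sequences $P(\tau)\tilde y$ are uniformly bounded, and vanish on $[-L,L]$, where $L\to\infty$ as $y\to0$. Applying $P(\tau)^{-1}$ to the parts supported on the negative and positive integers gives points $y^+$ and $y^-$ with the stated decay. Expansiveness gives uniqueness for small $\epsilon_0$, and continuity follows from uniqueness and compactness.
\end{proof}

For a non-singular $A\in M_d(\Z)$, we put $M_A=\bigcup_nA^{-n}\Z^d$, and let $\sigma$ be the shift on the compact connected group
\[
X_A=\{\xi\in(\R^d/\Z^d)^\Z:\xi_{n+1}=A\xi_n\text{ for all }n\}.
\]
Its dual is $M_{A^T}$, so $C(X_A)\rtimes_\sigma\Z\cong C^*(G_{A^T})$. This is also the Stacey crossed product $C(\T^d)\times_{\alpha_A}\N$, because an isometry $v$ satisfying $vfv^*=\alpha_A(f)$ for all $f$ is unitary.

Suppose that $A$ is hyperbolic. We write $\R^d=E\oplus E^s$ for the decomposition into expanding and contracting subspaces, and $x=x^u+x^s$ accordingly. Then $\sigma$ is expansive, it has finitely many orbits of each finite length, and the periodic points are dense. The map $v\mapsto(A^nv+\Z^d)_n$ is injective on $E$, and we use it to identify $E$ with $W^u(X_A)$. The homoclinic group becomes
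\[
\Delta=\{k^u:k\in M_A\},
\]
which is dense in $E$. Since $\Z^d\cap E^s=\{0\}$, the map $k\mapsto k^u$ is a module isomorphism of $M_A$ onto $\Delta$.

\section{The invariant network}

In this section and the next, $A$ is hyperbolic and $r:=\dim E\geq2$. Our first task is to find arcs in $E$ which are preserved, up to translation and concatenation, by a power of $A$. They are recurrent curves in the sense of Dekking \cite{D}. Related constructions give Hancock's curves with non-dense orbits \cite{Ha} and the invariant cell structures of Farrell and Jones \cite{FJ}. It is important for us that the curves are injective.

\begin{prop}\label{prop-arcs}
There are an integer $m\geq1$, a finite family $\{k_t:t\in\Tt\}$ generating $\Z^d$, and injective paths $\gamma_t$ in $E$ from $0$ to $k_t^u$, with the following property. For each $t$ there are $t_1,\dots,t_N\in\Tt$, with $N\geq2$, such that $A^m\gamma_t$ is the concatenation of the paths $l_{i-1}^u+\gamma_{t_i}$, where $l_i=k_{t_1}+\dots+k_{t_i}$ and $l_N=A^mk_t$.
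\end{prop}

\begin{proof}
Put $\epsilon=1/100$. Identify $E$ with $\R^r$ in the sup-norm, choose a norm on $E^s$ for which $A$ is a strict contraction, and set $|x|=\max(|x^u|,|x^s|)$. We scale these choices so that every point of $\R^d$ is within $\epsilon$ of $\Z^d$.

A \emph{direction} is one of the vectors $\pm e_j\in\R^r$. A \emph{bend} is a translate of $[0,a]\cup[a,a+b]$, where $a$ and $b\neq-a$ are directions. Let $\Tt$ be the set of \emph{types} $t=(a,b,k_t)$, where $a,b$ are such directions, $k_t\in\Z^d$ and $|k_t-a-b|\leq4\epsilon$. The differences of the $k_t$ include all lattice vectors of norm at most $3\epsilon$, and these generate $\Z^d$.

Let $\beta_t$ be the polygonal path through $0$, $a/2$, $k_t^u-b/2$ and $k_t^u$. It lies within $\frac14+4\epsilon$ of the corresponding bend. We say that $t$ \emph{matches} $t'$ if the second direction $b$ of $t$ is the first direction of $t'$. In that case, looking at the $b$-coordinate shows that non-adjacent sides of the six-sided path $\beta_t\cup(k_t^u+\beta_{t'})$ are disjoint.

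Now let $m$ be large; below, ``bounded'' means independently of $m$. For each direction $a$, choose a closed orthant $Q_a$ containing $A^ma$ and a direction $w_a\in Q_a$. Fix $t=(a,b,k_t)$, and consider the cubical grid with vertices $w_a+2\Z^r$. Choose an edge parallel to $w_b$ whose midpoint $z$ satisfies $|z-A^mk_t^u|\leq1$. We join $0$ to $z$ by a path in the grid with three legs, each a bounded distance from the corresponding side of $A^m\beta_t$. We arrange that the first leg begins with the half-step $w_a$ and has all its steps in $Q_a$, and that the last has all its steps in $Q_b$ and ends with the half-step $w_b$. Then we erase loops, which for large $m$ does not affect the two half-steps. The midpoints $0=z_0,z_1,\dots,z_N=z$ of edges cut the resulting path into bends, and non-consecutive bends are at distance at least $1$.

To correct the endpoint, we use
\[
T(y)=y+\max(0,1-\epsilon|y-z|)(A^mk_t^u-z).
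\]
The map $T-\operatorname{id}$ is $\epsilon$-Lipschitz and bounded by $1$, and we have $T(0)=0$ and $T(z)=A^mk_t^u$. Choose $l_i\in\Z^d$ within $\epsilon$ of $T(z_i)$, with $l_0=0$ and $l_N=A^mk_t$. Then $l_i-l_{i-1}$ is within $4\epsilon$ of $z_i-z_{i-1}$, so together with the directions of the $i$th bend it forms a type $t_i$. Consecutive $t_i$ match. If $t$ matches $t'$, then the last type obtained from $t$ matches the first obtained from $t'$.

Consider the families $(\gamma_t)$ of paths $[0,1]\to E$ from $0$ to $k_t^u$ which lie within $\epsilon$ of $\beta_t$. Replacing $\gamma_t$ by $A^{-m}$ times the concatenation of the $l_{i-1}^u+\gamma_{t_i}$, parametrised on $N$ equal intervals, is a contraction of this complete space when $m$ is large. We take $(\gamma_t)$ to be its fixed point.

It remains to prove injectivity. The path $l_{i-1}^u+\gamma_{t_i}$ lies within $\frac14+8\epsilon<\frac13$ of the image under $T$ of the $i$th bend, and the images of non-consecutive bends are at least $1-\epsilon$ apart. So non-consecutive paths in the decomposition of $A^m\gamma_t$ are disjoint. The same holds for the decomposition of $A^m(\gamma_t\cup(k_t^u+\gamma_{t'}))$ when $t$ matches $t'$. Indeed, legs which follow non-adjacent sides are far apart, so we need only compare the two legs at the junction. If $y$ and $y'$ are points on these legs, measured from the junction, then $y\in-Q_b$ and $y'\in Q_b$, so $|y-y'|\geq\max(|y|,|y'|)$. For points on non-consecutive bends this maximum is at least $1$, and after applying the maps $T$ the distance is still at least $1-2\epsilon$.

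Iterating the decomposition gives nested subdivisions of $[0,1]$, in which adjacent intervals have matching types. Given $s\neq s'$, choose nested intervals containing each, and consider the first level at which they are disjoint. At the previous level they were equal or adjacent, so the last paragraph gives $\gamma_t(s)\neq\gamma_t(s')$.
\end{proof}

We call the subarcs of $\gamma_t$ which arise from these subdivisions \emph{pieces}. A piece $\alpha$ of level $n$ and type $t'$ satisfies $A^{mn}\alpha=l^u+\gamma_{t'}$ for some $l\in\Z^d$, and the vectors $l^s$ are bounded independently of $\alpha$ because $A$ contracts $E^s$.

Let $S$ be a large closed ball about $0$ in $E^s$, and put $\Lambda_0=\bigcup_t\gamma_t+S+\Z^d$. Since $l^u\in-l^s+\Z^d$, we have $A^m\Lambda_0\subset\Lambda_0$. Moreover, for each bounded $S'\subset E^s$ we have $A^{mn}(\Lambda_0+S')\subset\Lambda_0$ for large $n$. The closed set $\Lambda_0$ meets each coset of $E$ in a locally finite union of arcs, and so it is nowhere dense because $r\geq2$. Hence there exists $p\in\Q^d$, periodic modulo $\Z^d$, with $-p\notin\Lambda_0$. We replace $m$ by a multiple so that $A^mp\in p+\Z^d$, and define
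\[
\Lambda=\bigcup_{j=0}^{m-1}A^j(p+\Lambda_0)+\Z^d,\qquad \Lambda_x=\{w\in E:x+w\in\Lambda\},\qquad V=p^u+\Delta .
\]
Note that $A^mV=V$. We say that a bounded set $K\subset\R^d$ is \emph{absorbed} if $A^nK\subset\Lambda$ for all large $n$.

Let $\Gg$ be the graph with vertex set $\Z^d$ and an edge from $k$ to $k+k_t$ for each $k$ and $t$. Our network is the map $\Gamma:\Gg\to E$ which sends this edge to $p^u+k^u+\gamma_t$. Proposition~\ref{prop-arcs} gives a continuous map $f:\Gg\to\Gg$ such that
\begin{equation}\label{eq-subst}
\Gamma(f(s))=A^m\Gamma(s)\quad\text{and}\quad f(s+k)=f(s)+A^mk\quad\text{for $s\in\Gg$, $k\in\Z^d$.}
\end{equation}

\begin{lemma}\label{lem-Lambda}
\textnormal{(1)} The set $\Lambda$ is closed, $A\Lambda\subset\Lambda$ and $0\notin\Lambda$. The image under $\Gamma$ of a finite subgraph is absorbed. If $K$ is absorbed, then so is $A^jK+k+S'$ for $j\in\Z$, $k\in M_A$ and bounded $S'\subset E^s$.

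\smallskip
\textnormal{(2)} For $x^s$ in a bounded set, $x^u+\Lambda_x$ is a union of arcs taken from a fixed locally finite family of arcs of the form $A^j(p^u+\gamma_t)+k^u$, where $0\leq j<m$ and $k\in\Z^d$.

\smallskip
\textnormal{(3)} If $U\subset E$ is open and connected and $j\in\Z$, then any two points of $U\cap A^jV$ are joined by an absorbed path in $U$.
\end{lemma}

\begin{proof}
If $0\in A^j(p+\Lambda_0)+\Z^d$, then applying $A^{m-j}$ gives $0\in p+\Lambda_0$, which is false. The rest of (1) follows from the properties of $\Lambda_0$. The set $x^u+\Lambda_x$ is the union of the arcs in (2) for which $x^s-k^s\in A^j(p^s+S)$. This bounds $k^s$, and (2) follows.

For (3) we may take $j=0$ and, since $V$ is dense, suppose that the segment joining the two points lies in $U$. For large $n$, their images under $A^{mn}$ are $\Gamma(k)$ and $\Gamma(k')$ for some vertices $k,k'$. Because the $k_t$ generate $\Z^d$, there is a path from $k$ to $k'$ in $\Gg$ whose vertices stay within a fixed distance of $[k,k']$. Its image under $A^{-mn}\Gamma$ is absorbed, and lies in $U$ if $n$ is large.
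\end{proof}

When $r\geq3$, the sets $E\setminus\Lambda_x$ are connected, because a closed set of dimension at most $r-2$ does not separate $\R^r$ \cite[Theorem~IV~4]{HW}. The next two lemmas will replace this fact when $r=2$.

Let $F$ be a locally finite union of arcs in the plane. We call a point of $F$ \emph{regular} if it has an open neighbourhood $D$ such that $(D,D\cap F)$ is homeomorphic to an open disc with a diameter, and we write $D^\pm$ for the two halves of $D\setminus F$. We use without comment that, by the Schoenflies theorem, every planar arc is the image of a segment under a homeomorphism of the plane.

\begin{lemma}\label{lem-plane}
The regular points form a dense open subset of each arc of $F$. If a locally constant function $\kappa$ on $\R^2\setminus F$ takes the same value on $D^+$ and $D^-$ at every regular point, then $\kappa$ is constant.
\end{lemma}

\begin{proof}
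Let $\alpha$ be one of the arcs. Remove from $\alpha$ the endpoints of all the arcs, and the boundary in $\alpha$ of $\alpha\cap\alpha'$ for every other arc $\alpha'$. What remains is dense and open in $\alpha$. Near each remaining point, every $\alpha'$ either is absent or coincides with $\alpha$, so that point is regular.

For the second assertion we work in a large open disc, which meets only finitely many arcs $\alpha_1,\dots,\alpha_n$, and argue by induction on $n$. Put $F_1=\bigcup_{i<n}\alpha_i$. Each point of $\alpha_n\setminus F_1$ is regular or is an endpoint of $\alpha_n$, so $\kappa$ extends to a locally constant function off $F_1$. At a regular point of $F_1$, the diameter contains a regular point of $F$, so the extension takes the same value on the two halves. The inductive hypothesis now applies.
\end{proof}

\begin{lemma}\label{lem-gate}
Suppose that $r=2$ and that $D$ is a disc as above at a regular point of $\Lambda_x$. Then for infinitely many $w\in D\cap\Lambda_x$ there are $e\in\N$, $q\in\Q^d$, a positive multiple $P$ of $m$, and non-empty connected open sets $U^\pm\subset E\setminus\Lambda_q$, such that
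\begin{gather*}
A^Pq\in q+\Z^d,\qquad A^e(x+w)\in q+\Z^d+E^s,\\
A^{-P}U^\pm\subset U^\pm,\qquad w+A^{-e}U^\pm\subset D^\pm.
\end{gather*}
\end{lemma}

\begin{proof}
Call a type $t$ recurrent if every piece of $\gamma_t$ contains a piece of type $t$. Since $\Tt$ is finite, every piece contains one of recurrent type. So by Lemma~\ref{lem-Lambda}(2), the diameter $D\cap\Lambda_x$ contains infinitely many disjoint arcs $\alpha$ such that $A^e(x^u+\alpha)=p^u+k^u+\gamma_t$ for some $e\in\N$, $k\in\Z^d$ and recurrent $t$. We find a suitable $w$ in each of them.

A piece of $\gamma_t$ of type $t$ and level $n\geq1$ contains a point $z$ with $A^Pz=z+l^u$, where $P=mn$ and $l$ is the vector associated to the piece. Such points $z$ are dense in $\gamma_t$. Put $q=p+(A^P-1)^{-1}l$. Then $A^Pq\in q+\Z^d$, $q^u=p^u+z$, and $q^s$ lies in a bounded set independent of $z$. By Lemmas~\ref{lem-Lambda}(2) and~\ref{lem-plane}, we can therefore choose $z$, not an endpoint, so that near $0$ the set $\Lambda_q$ is contained in the arc $\ell=\gamma_t-z$. Let $w\in\alpha$ be the point corresponding to $z$. Then $A^e(x+w)\in q+k+E^s$, and $\Lambda_x$ coincides near $w$ with $\alpha=w+A^{-e}\ell$.

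Since $A^{-P}\ell\subset\ell$, the arcs $\ell$ and $A^P\ell$ coincide in a neighbourhood of $0$, which we may take to be mapped into itself by $A^{-P}$. Inside it, choose a small disc $U$ about $0$ which $\ell$ cuts into halves $U^\pm$. These miss $\Lambda_q$, and with the right labels they satisfy $w+A^{-e}U^\pm\subset D^\pm$. For large $j$, the map $A^{-jP}$ takes $U$ into $U$ and takes the two halves into different halves. Replacing $P$ by $2jP$ completes the proof.
\end{proof}

\section{The rigidity theorem}

We now write $X=X_A$, and fix an automorphism $\tau$ of a compact metrisable abelian group $Y$ and an isomorphism $\theta:C(X)\rtimes_\sigma\Z\to C(Y)\rtimes_\tau\Z$. By Lemma~\ref{lem-ideals}, the point $0\in Y$ corresponds to a fixed point of $X$. Translation by this point commutes with $\sigma$, so we may assume that $\{0\}'=\{0\}$.

\begin{lemma}
The group $Y$ is connected and $\tau$ is expansive.
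\end{lemma}

\begin{proof}
The $C^*$-algebra of a torsion-free amenable group has no non-trivial projections \cite{HK}, so $Y$ is connected. The closed invariant sets $\{y:\sup_n|\tau^ny|\leq1/i\}$ decrease to $\{0\}$, and hence so do the corresponding subsets of $X$. Since $\sigma$ is expansive, the latter are eventually equal to $\{0\}$, and hence so are the former.
\end{proof}

We say that a compact set $N\subset E$ is \emph{escaping} if $0\notin\omega^+(N)$, where the limit set is taken in $X$. Compact absorbed subsets of $E$ are escaping. So is $N+h$ whenever $N$ is escaping and $h\in\Delta$.

\begin{lemma}\label{lem-sign}
Every escaping set $N$ is tame. For $v\in N$, the orbit $\Theta(v)$ lies in exactly one of $W^u(Y)$ and $W^s(Y)$, and the choice is locally constant on $N$. If $\Phi:N\to W^u(Y)$ is a lift, then $\tau^{-n}\Phi\to0$ uniformly as $n\to\infty$.
\end{lemma}

\begin{proof}
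We have $0\notin N$ and $\omega^-(N)=\{0\}$. No point of $N$ is periodic, and none lies in $\omega^+(N)$, since that set is closed, invariant and misses $0$. By compactness, $N$ is tame.

For the rest we may shrink $N$, and suppose that it has a lift $\Phi$. Choose disjoint closed neighbourhoods $U_0$ of $0$ and $U_1$ of $\omega^+(N)'$ such that $\tau^{\pm1}U_0$ misses $U_1$. By Lemma~\ref{lem-cover}, there exists $n_0$ such that $\tau^n\Phi(N)\subset U_0\cup U_1$ for $|n|\geq n_0$. Beyond $\pm n_0$, each half-orbit stays in one $U_i$, the index $i$ is locally constant in $v$, and the half-orbits in $U_0$ converge uniformly to $0$. Since $\omega(\Phi(v))=\{0\}\cup\omega^+(v)'$, exactly one half of each orbit stays in $U_0$.
\end{proof}

The graph $\Gg$ is connected. So after replacing $\tau$ by $\tau^{-1}$ if necessary, which changes neither the crossed product nor $\Theta$, we may assume that $\Theta(\Gamma(s))\subset W^u(Y)$ for all $s\in\Gg$.

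Let $\Aff$ be the group of maps $y\mapsto\tau^jy+c$ with $j\in\Z$ and $c\in\Delta(Y)$. Since $0$ is the only periodic point in $W^u(Y)$, \emph{two elements of $\Aff$ which agree at two distinct points of $W^u(Y)$ are equal}. The following proposition is the heart of the paper.

\begin{prop}\label{prop-key}
Let $\gamma:[0,1]\to E$ be the image under $\Gamma$ of a path in $\Gg$, and let $h=k^u$ for some $k\in\Z^d$. Suppose that $\phi,\psi:[0,1]\to Y$ are continuous, with $\phi(s)\in\Theta(\gamma(s))$ and $\psi(s)\in\Theta(\gamma(s)+h)$. Then for each $s_0$ there exists $g\in\Aff$ such that $\phi=g\circ\psi$ near $s_0$.
\end{prop}

For the proof we fix $s_0$ and put $v_0=\gamma(s_0)$. If $N$ is an escaping set containing $v_0$, then near $v_0$ in $N$ there are continuous maps $\Phi,\Psi$ with
\[
\Phi(v)\in\Theta(v),\quad\Psi(v)\in\Theta(v+h),\quad\Phi(v_0)=\phi(s_0),\quad\Psi(v_0)=\psi(s_0).
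\]
Their germs at $v_0$ are unique by Lemma~\ref{lem-cover}, and so are compatible as $N$ grows. By Lemma~\ref{lem-sign} we may suppose that they take values in $W^u(Y)$.

We will compare $\Phi(v)$ and $\Psi(v)$ at late times $n$ when the orbit of $v$ passes through a region which it visits only once. So we call $\Pp\subset E\times\N$ a \emph{test set} if its projection on $E$ lies in an escaping set and
\[
\{\sigma^nv,\ \sigma^n(v+h):(v,n)\in\Pp\}
\]
is tame. Subsets and finite unions of test sets are test sets. We say that a statement holds \emph{eventually} if it holds once $v$ is restricted to some neighbourhood of $v_0$ and $n$ is large enough.

\begin{lemma}\label{lem-compare}
For each test set $\Pp$ there is a function $g:\Pp\to\Aff$, defined eventually, with the following properties:

\smallskip
\textnormal{(1)} the functions for two test sets eventually agree on their intersection;

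\smallskip
\textnormal{(2)} eventually, $g$ is constant on connected subsets of $\Pp$;

\smallskip
\textnormal{(3)} for each $L$, eventually $g(v,n)=g(v,n')$ whenever $(v,n),(v,n')\in\Pp$ and $|n-n'|\leq L$;

\smallskip
\textnormal{(4)} $\Phi(v)-g(v,n)\Psi(v)\to0$ as $n\to\infty$, uniformly for $v$ near $v_0$.
\end{lemma}

\begin{proof}
We may suppose that $\Phi$ and $\Psi$ are defined on an escaping set $N$ which contains the projection of $\Pp$. Let $Z$ be the closure of the tame set in the definition, and choose a compact set $K\subset\Ee_Z$ whose interior projects onto $Z$. For $(v,n)\in\Pp$, choose $a\in\Z$ with $(\sigma^nv,\tau^a\Phi(v))\in K$. All limits below are as $n\to\infty$, and are uniform in $v$ and in this choice.

First we note that $a\to+\infty$. Otherwise, Lemma~\ref{lem-sign} gives a limit point $(\zeta,\eta)\in K$ with $\zeta\in\omega^+(N)$ and $\eta\in W^u(Y)$. But $\eta\in\Theta(\zeta)\subset\omega^+(N)'$, and this closed invariant set misses $0$.

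Since $\Ee_Z\to Z$ is a covering and $K$ is compact, there exists $\delta>0$ with the following property. If $(\zeta,\eta)\in K$ and $\zeta'\in Z$ is close to $\zeta$, then exactly one point of $\Theta(\zeta')$ is within $\delta$ of $\eta$, and its distance from $\eta$ tends uniformly to $0$ with $|\zeta-\zeta'|$. Now $\sigma^nh\to0$. So for large $n$ there is a unique $j$ such that $F=\Phi(v)-\tau^j\Psi(v)$ satisfies $|\tau^aF|<\delta$, and in fact $\tau^aF\to0$. With the notation of Lemma~\ref{lem-exp}(2), put $c=\tau^{-a}((\tau^aF)^+)$. Then $c\in W^s(Y)$, and both $F$ and $F-c$ lie in $W^u(Y)$, so $c\in\Delta(Y)$. We also have
\begin{equation}\label{eq-small}
\sup_{l\geq a}|\tau^lc|\to0\quad\text{and}\quad\sup_{l\leq a}|\tau^l(F-c)|\to0.
\end{equation}
We define $g(v,n)y=\tau^jy+c$. Taking $l=0$ in \eqref{eq-small} gives (4).

The limits $\tau^aF\to0$ and \eqref{eq-small} persist if $a$ is changed by a bounded amount. By the uniqueness of $j$ and of the decomposition in Lemma~\ref{lem-exp}(2), any other choices which change $a$ by a bounded amount therefore give the same $j$ and $c$ for large $n$. Since $\Z$ acts properly on $\Ee_Z$, this applies when we choose $a$ or $K$ differently, when we enlarge $\Pp$, and when we change $n$ by at most $L$. This proves (1) and (3).

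For (2), fix a large $n$ and a point $v$, and choose $a$ so that $(\sigma^nv,\tau^a\Phi(v))$ is in the interior of $K$. The same $a$ and $j$ work for nearby $v$, and then $c$ is continuous in $v$. So on a connected subset $j$ is constant, and so is $c$, because $\Delta(Y)$ is countable.
\end{proof}

\begin{lemma}\label{lem-test}
Let $\Omega\subset\R^d$ be closed, with $\Omega+\Z^d=\Omega$, $A\Omega\subset\Omega$ and $0\notin\Omega$. Let $N_0\subset E$ be compact, with $\dist(A^nv,\Omega)\to0$ uniformly on $N_0$ as $n\to\infty$. Let $B\subset\R^d\setminus\Omega$ be compact, with $A^LB\subset\Omega$ for some $L\in\N$. Then for every $R>0$,
\[
\Pp=\{(y,n)\in E\times\N:A^ny\in B+\Z^d,\ \dist(A^ny,A^nN_0)\leq R\}
\]
is a test set.
\end{lemma}

\begin{proof}
The closure $N$ of the projection of $\Pp$ is compact. Suppose that $(y_i,n_i)\in\Pp$, $l_i\to\infty$ and $\sigma^{l_i}y_i\to\zeta$. If $l_i-n_i\to+\infty$, then $\zeta_0\in\Omega$ by the hypothesis on $B$. If $l_i-n_i\to-\infty$, then $\zeta_0\in\Omega$ by the hypothesis on $N_0$. If $l_i-n_i$ is constant, then $\zeta_j\in\Omega$ for large $j$. In each case $\zeta\neq0$, so $N$ is escaping.

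If the required set is not tame, then there are $(y_i,n_i)\in\Pp$, $z_i\in\{y_i,y_i+h\}$ and $l_i\neq n_i$ such that $\sigma^{n_i}z_i$ and $\sigma^{l_i}z_i$ have the same limit $\zeta$. Since $N\cup(N+h)$ is tame, $n_i\to\infty$. Thus $\zeta\in\omega^+(N)$ and $\zeta_0\in B+\Z^d$. After passing to a subsequence, there are three cases. If $l_i$ is bounded above, then $\zeta\in E$, which forces $0\in\omega^+(N)$. If $l_i-n_i$ is constant, then $\zeta$ is periodic, which forces $\zeta_0\in\Omega$. If $l_i\to\infty$ and $|l_i-n_i|\to\infty$, then $\zeta_0\in\Omega$ by the first paragraph. All three are impossible.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-key}]
Each $\Lambda_x$ is nowhere dense in $E$, and $V$ is dense. By compactness of $\T^d$, we can therefore find a compact set $B_0\subset\R^d\setminus\Lambda$, whose projection on $E$ is a finite subset of $V$, such that
\[
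B_0+\Z^d+\{w\in E:|w|\leq1\}=\R^d.
\]
Choose a set $B$ of the same kind such that $B+\Z^d=(B_0+\Z^d)\cup A^{-m}(B_0+\Z^d)$. It is absorbed by Lemma~\ref{lem-Lambda}(1). For $s\in[0,1]$ and $n\in m\N$, choose $y(s,n)\in E$ with
\[
A^ny(s,n)\in B_0+\Z^d\quad\text{and}\quad|A^n(y(s,n)-\gamma(s))|\leq1.
\]
Let $\Pp_0$ be the test set given by Lemma~\ref{lem-test} for $\Omega=\Lambda$, $N_0=\gamma([0,1])$ and $B$. We take $R$ large enough for $\Pp_0$ to contain all the pairs $(y(s,n),n)$ and $(y(s,n+m),n)$. We make the following claim.

\smallskip
\emph{If $(y_i,n_i),(y_i',n_i)\in\Pp_0$, $y_i\to v_0$, $n_i\to\infty$, and $A^{n_i}(y_i'-y_i)$ is bounded, then $g(y_i,n_i)=g(y_i',n_i)$ for large $i$.}

\smallskip
Suppose that the claim holds. Together with Lemma~\ref{lem-compare}(3), it gives an interval $J$ about $s_0$ such that, for all large $n\in m\N$, the function $s\mapsto g(y(s,n),n)$ is locally constant on $J$ and
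\[
g(y(s,n),n)=g(y(s,n+m),n)=g(y(s,n+m),n+m).
\]
So these elements are all equal to a single $g\in\Aff$. Since $y(s,n)\to\gamma(s)$, Lemma~\ref{lem-compare}(4) gives $\Phi(\gamma(s))=g\Psi(\gamma(s))$ near $s_0$, which is the proposition.

It suffices to prove the claim for a subsequence. In view of the form of $B$, we may suppose that $A^{n_i}y_i\in x+s_i+\Z^d$, where $x\in B$ and $s_i\to0$ in $E^s$, and that $A^{n_i}(y_i'-y_i)$ is a constant $w'$. Then $x^u\in V$, and both $0$ and $w'$ lie in $\Delta\setminus\Lambda_x$. We may also suppose that $\sigma^{n_i}y_i$ converges to some $\xi\in X$.

Write $y_i(w)=y_i+A^{-n_i}w$ for $w\in E$. Suppose that $C\subset E\setminus\Lambda_x$ is compact and $x+C$ is absorbed. Applying Lemma~\ref{lem-test} to the sum of $x+C$ and a small ball in $E^s$ shows that the pairs $(y_i(w),n_i)$, with $w\in C$ and $i$ large, form a test set. In particular, each $w\in\Delta\setminus\Lambda_x$ gives a sequence $g_i(w)=g(y_i(w),n_i)$. We write $\kappa(w)$ for its class modulo agreement for large $i$. By Lemmas~\ref{lem-Lambda}(3) and~\ref{lem-compare}(2), $\kappa(w)$ depends only on the component of $E\setminus\Lambda_x$ containing $w$. So $\kappa$ extends to a locally constant function on $E\setminus\Lambda_x$, and we need to show that it is constant. For $r\geq3$ this is automatic.

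Suppose that $r=2$. By Lemma~\ref{lem-plane}, it is enough to compare the values of $\kappa$ on the halves $D^\pm$ at a regular point. Take $w,e,q,P,U^\pm$ as in Lemma~\ref{lem-gate}. We will approach $w$ from each side along a self-similar path.

Let $\Omega$ be the union of $\Lambda$ and the cosets of $\Z^d$ which are coordinates of $\xi+w$. The coordinates $(\xi+w)_l$ lie in $\Lambda$ for $l\geq0$, and approach $\Lambda$ as $l\to-\infty$ by the definition of $\Pp_0$. So $\Omega$ satisfies the hypotheses of Lemma~\ref{lem-test}, and $\Omega\setminus\Lambda$ is locally finite in $\R^d\setminus\Lambda$. The compact set $N_1=\{v_0\}\cup\{y_i(w):i\in\N\}$ satisfies the hypothesis on $N_0$. Indeed, for large $l$ the point $A^ly_i(w)$ is near $\Lambda$ when $l-n_i$ is very negative, near a coordinate of $\xi+w$ when $l-n_i$ is bounded, and in $\Lambda$ when $l-n_i$ is large.

Choose $z\in U^+$ such that $q^u+z\in A^eV$ and neither $q+z$ nor $q+A^{-P}z$ lies in $\Omega$. Then $q^u+A^{-lP}z\in A^eV$ for all $l$. Removing a locally finite set does not disconnect $U^+$. So Lemma~\ref{lem-Lambda} gives a path $C$ in $U^+$ from $z$ to $A^{-P}z$ such that $q+C$ is absorbed and misses $\Omega$. For $c\in C$ we have
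\[
A^{n_i+e+lP}y_i(w+A^{-e-lP}c)\in q+c+s_{i,l}+\Z^d,
\]
where $s_{i,l}\in E^s$ tends to $0$ as $l\to\infty$, uniformly in $i$. We apply Lemma~\ref{lem-test} to $\Omega$, $N_1$ and the sum of $q+C$ with a small ball in $E^s$. It shows that, for some $l_0$, the union of the connected sets
\[
y_i(w+A^{-e-lP}C)\times\{n_i+e+lP\}\qquad(i\in\N,\ l\geq l_0)
\]
is a test set.

For fixed $i$, consecutive paths in this family share an endpoint. The first starts at $y_i(w^+)$, where $w^+=w+A^{-e-l_0P}z$ belongs to $D^+$, and belongs to $\Delta$ by the choice of $z$. So by parts (1)--(3) of Lemma~\ref{lem-compare}, for large $i$ the function $g$ takes the value $g_i(w^+)$ on all of these paths. Letting $l\to\infty$ and using part (4), we get
\[
\Phi(y_i(w))=g_i(w^+)\Psi(y_i(w))\quad\text{for large $i$.}
\]
The same argument gives this equation for a point $w^-\in D^-\cap\Delta$. Thus the sequences which represent $\kappa$ on $D^+$ and on $D^-$ agree at $\Psi(y_i(w))$ for large $i$.

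Finally, we apply this to two different points $w_1,w_2$ from Lemma~\ref{lem-gate}. The points $y_i(w_1)$ and $y_i(w_2)$ are distinct and converge to $v_0$ within a tame set, so for large $i$ they lie on different orbits. Their images under $\Psi$ are then distinct points of $W^u(Y)$. Hence $\kappa$ has the same value on $D^+$ and $D^-$, and the claim follows.
\end{proof}

\begin{thm}\label{thm-dyn}
Suppose that $A$ is hyperbolic and has at least two eigenvalues outside the unit circle. Let $\tau$ be an automorphism of a compact metrisable abelian group $Y$ such that $C(Y)\rtimes_\tau\Z\cong C(X_A)\rtimes_\sigma\Z$. Then there is an isomorphism of compact groups $X_A\to Y$ which carries $\sigma$ to $\tau$ or to $\tau^{-1}$.
\end{thm}

\begin{proof}
We keep the normalisations made above. By Lemma~\ref{lem-exp}(1), it suffices to find an isomorphism $\rho:M_A\to\Delta(Y)$ such that $\rho A=\tau\rho$.

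We first construct $\rho$. The free group $\mathbb F$ on $\Tt$ acts on the universal cover $\widetilde\Gg$ of $\Gg$, and $b\in\mathbb F$ covers translation by its image $\bar b\in\Z^d$. By Lemma~\ref{lem-cover}, there is a continuous map $\Phi:\widetilde\Gg\to Y$ with $\Phi(s)\in\Theta(\Gamma(s))$. It is not constant on any subinterval of an edge, because $\Gamma$ is injective on edges and orbits are countable. So the elements of $\Aff$ given locally by Proposition~\ref{prop-key} are unique, and are constant along paths. We obtain a homomorphism $b\mapsto g_b$ of $\mathbb F$ into $\Aff$ such that $\Phi(bs)=g_b\Phi(s)$.

If $\bar b=0$, then $g_b$ is a power of $\tau$ by uniqueness of lifts. If $\bar b\neq0$, then it is not, because only countably many $v\in E$ lie on the same orbit as $v+\bar b^u$. Thus $g_b$ fixes $0$ exactly when $\bar b=0$. Now suppose that $\bar b=0$ and $g_b\neq1$. Then $0$ is the only fixed point in $\Delta(Y)$ of each conjugate $g_{b'}g_bg_{b'}^{-1}$, so every $g_{b'}$ fixes $0$, which is false. Hence $g$ induces an embedding of $\Z^d$ in $\Aff$.

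Since $d\geq2$, the image contains a non-zero translation, and only translations commute with it. So $\Phi$ descends to $\Gg$, and there is an injective homomorphism $\rho:\Z^d\to\Delta(Y)$ such that
\begin{equation}\label{eq-rho}
\Phi(s+k)=\Phi(s)+\rho(k).
\end{equation}
By \eqref{eq-subst} and uniqueness of lifts, $\Phi\circ f=\tau^{m'}\Phi$ for some $m'\in\Z$. Thus $\rho A^m=\tau^{m'}\rho$. In particular, $m'\neq0$, and $\rho$ extends to an injective homomorphism on $M_A$ satisfying the same relation.

Next we show that $m'>0$ and
\begin{equation}\label{eq-hom}
\rho(k)\in\Theta(k^u)\quad\text{for all non-zero $k\in M_A$.}
\end{equation}
The non-zero homoclinic points are the tame points $x$ with $\omega(x)=\{0\}$, so $\Theta$ restricts to a bijection between their orbits. It suffices to consider $k\in\Z^d$. Let $F\subset X$ be the smallest closed invariant set containing the points $p^u+A^{mn}k^u$ for $n\geq0$. It consists of their orbits, the orbits of $p^u$ and $k^u$, the point $0$, and the periodic orbit $\omega^+(p^u)$. So $\Theta(k^u)$ is the only non-zero homoclinic orbit in $F'$. Also, with $\eta=\Phi(0)$, the only non-empty closed invariant subset of $F'$ which misses $0$ is the periodic orbit $\omega^+(\eta)$. By \eqref{eq-rho}, $F'$ contains
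\[
\tau^{-m'n}\big(\eta+\rho(A^{mn}k)\big)=\tau^{-m'n}\eta+\rho(k)\quad\text{for all $n\geq0$.}
\]
If $m'<0$, it follows that $F'$ contains $y+\rho(k)$ for some $y\in\omega^+(\eta)$. This point is not periodic and its orbit closure misses $0$, which is impossible. So $m'>0$, and letting $n\to\infty$ gives $\rho(k)\in F'$. This proves \eqref{eq-hom}.

By \eqref{eq-hom}, for each $k\neq0$ there is an integer $j(k)$ such that $\rho(Ak)=\tau^{j(k)}\rho(k)$. We claim that $j$ is constant. Take non-zero $k_1,k_2$ and put $c_i=\rho(k_i)$. Considering $k_1+A^{mn}k_2$ shows that
\[
c_1+\tau^{m'n}c_2\quad\text{and}\quad\tau^{j(k_1)}c_1+\tau^{j(k_2)+m'n}c_2
\]
lie on the same orbit. Choose $\delta>0$ smaller than both $|c_i|$ and different from all the numbers $|\tau^lc_i|$. The diameter of $\{l:|\tau^ly|>\delta\}$ depends only on the orbit of $y$. For $y=c_1+\tau^Lc_2$ with $L$ large, it equals $L$ plus a constant. So $j(k_1)=j(k_2)$. Thus $\rho A=\tau^j\rho$, where $j=m'/m$ is a positive integer.

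By \eqref{eq-hom}, $\rho(M_A)$ meets every orbit in $\Delta(Y)$, so $\Delta(Y)=\bigcup_{0\leq i<j}\tau^i\rho(M_A)$. When a group is a finite union of subgroups, one of them has finite index \cite{N}. Hence $\rho(M_A)$ and $\tau\rho(M_A)$ have finite index in the infinite group $\Delta(Y)$, and $\tau\rho(k)=\rho(k')$ for some non-zero $k,k'$. Since $\Theta$ is injective on orbits, \eqref{eq-hom} gives $k'=A^lk$ for some $l$, and then $jl=1$. So $j=1$ and $\rho$ is onto.
\end{proof}

\section{Groups arising from hyperbolic matrices}

To pass from Theorem~\ref{thm-dyn} to superrigidity, we have to show that an unknown group with the same $C^*$-algebra is itself abelian-by-cyclic. This division of the problem is the one used for nilpotent groups in \cite{ER}. Here we read the structure of the group from winding numbers on the circles of finite-dimensional representations.

\begin{prop}\label{prop-group}
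Suppose that $A$ is hyperbolic and $H$ is a discrete group with $C^*_r(H)\cong C(X_A)\rtimes_\sigma\Z$. Then $H=K\rtimes\Z$ for a countable abelian group $K$.
\end{prop}

\begin{proof}
The algebra is separable and has a character, so $H$ is countable and amenable. We identify $C^*(H)$ with $C(X_A)\rtimes\Z$.

Let $w$ be a unitary in this algebra, and let $O$ be a periodic orbit. The degree of $\pi\mapsto\det\pi(w)$ on the circle associated to $O$ is, up to sign, the class of $w$ in $K_1(C(O)\rtimes\Z)\cong\Z$. The Pimsner--Voiculescu boundary map $\partial$ takes this group isomorphically onto $\Z[1]\subset K_0(C(O))$. By naturality, the degree is, up to sign, the rank along $O$ of $\partial[w]\in K^0(X_A)$. Since $X_A$ is connected, the absolute value of the degree is the same on every circle.

The character group of $H$ is a finite union of circles. So there is a surjection $\chi:H\to\Z$ such that the identity component consists of the characters $z^\chi$ for $z\in\T$. Put $K=\ker\chi$, and choose $h\in H$ with $\chi(h)=1$. Then $\pi\mapsto\det\pi(h)$ has degree $\pm1$ on this circle, and hence on all of them.

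Let $\pi$ be an irreducible representation of dimension $n$. Since $\det(\pi\otimes z^\chi)(h)=z^n\det\pi(h)$, the group $\mu=\{z:\pi\otimes z^\chi\cong\pi\}$ consists of $n$th roots of unity. The map $z\mapsto\pi\otimes z^\chi$ embeds $\T/\mu$ in the $n$-dimensional part of the spectrum, so its image is one of the circles. The degree on that circle is $\pm n/|\mu|$, and hence $|\mu|=n$. So there are a primitive $n$th root of unity $z$ and a unitary $U$ which intertwines $\pi$ and $\pi\otimes z^\chi$. Conjugation by $\pi(h)$ multiplies $U$ by $z^{\pm1}$, so $U$ has $n$ distinct eigenvalues. Since $\pi(K)$ commutes with $U$, it is abelian.

The periodic points are dense in $X_A$, so these representations separate the points of $H$. Hence $K$ is abelian.
\end{proof}

\begin{thm}\label{thm-main}
Let $A\in M_d(\Z)$ be a non-singular matrix with no eigenvalues on the unit circle and at least two outside it, counted with multiplicity. If $H$ is a discrete group such that $C^*_r(H)\cong C^*_r(G_A)$, then $H\cong G_A$.
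\end{thm}

\begin{proof}
We have $C^*_r(G_A)\cong C(X_{A^T})\rtimes\Z$. By Proposition~\ref{prop-group}, $H=K\rtimes\Z$ and $C^*_r(H)\cong C(\widehat K)\rtimes\Z$. Theorem~\ref{thm-dyn} and duality show that, for a suitable choice of generator of $\Z$, the module $K$ is isomorphic to $M_A$.
\end{proof}

We can now classify the crossed products. Recall that non-singular integer matrices $A$ and $B$ are \emph{shift equivalent over $\Z$} if there are integer matrices $R,S$ and $l\geq1$ such that $AR=RB$, $SA=BS$, $RS=A^l$ and $SR=B^l$. This relation is preserved by transposition, and holds exactly when the modules $M_A$ and $M_B$ are isomorphic \cite[\S7.5]{LM}.

\begin{cor}\label{cor-dil}
Let $A\in M_d(\Z)$ be a dilation matrix with $d\geq2$. Then the wavelet group $G_A$ is $C^*$-superrigid. For a non-singular $B\in M_{d'}(\Z)$, the Stacey crossed products $C(\T^d)\times_{\alpha_A}\N$ and $C(\T^{d'})\times_{\alpha_B}\N$ are isomorphic if and only if $A$ and $B$ are shift equivalent over $\Z$.
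\end{cor}

\begin{proof}
Apply Theorems~\ref{thm-main} and~\ref{thm-dyn}. The inverse cannot occur in the latter, since it would give $\det B=(\det A)^{-1}$.
\end{proof}

\begin{cor}
Let $A\in GL_d(\Z)$ be hyperbolic with $d\geq3$. Then $\Z^d\rtimes_A\Z$ is $C^*$-superrigid. For $B\in GL_d(\Z)$, we have $C(\T^d)\rtimes_A\Z\cong C(\T^d)\rtimes_B\Z$ if and only if $B$ is conjugate in $GL_d(\Z)$ to $A$ or $A^{-1}$.
\end{cor}

\begin{proof}
Here $X_A=\T^d$, and one of $A$ and $A^{-1}$ has at least two eigenvalues outside the unit circle.
\end{proof}

\begin{remark}
The hypothesis $\dim E\geq2$ is essential to our method, because an arc in a one-dimensional unstable leaf has dense forward iterates. In particular, we make no assertion about hyperbolic automorphisms of $\T^2$.
\end{remark}

We finish with examples which show how differently the two crossed products behave. For a $2\times2$ dilation matrix with $\det A>1$, the results of \cite[\S4]{EaHR} say that the Exel crossed product has $K_0=(\Z/(\det A-1)\Z)\oplus\Z$, with the class of the identity generating the first summand, and that $K_1$ is the sum of $\Z$ and a group of order $|\det(1-A)|$.

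\begin{examples}
(1) For $A_n=\big(\begin{smallmatrix}2&n\\0&2\end{smallmatrix}\big)$, the Exel crossed products all have $K_0=(\Z/3\Z)\oplus\Z$ and $K_1=\Z$, and are isomorphic by the Kirchberg--Phillips theorem. On the other hand, $M_{A_n}=\Z[\frac12]^2$, and for odd $n\geq1$ the cokernel of $A_n-2$ on this module has torsion subgroup $\Z/n\Z$. So by Corollary~\ref{cor-dil}, the Stacey crossed products for $A_1,A_3,A_5,\dots$ are pairwise non-isomorphic.

\smallskip
(2) The matrices $A=\big(\begin{smallmatrix}6&-5\\1&6\end{smallmatrix}\big)$ and $B=\big(\begin{smallmatrix}7&-3\\2&5\end{smallmatrix}\big)$ have isomorphic Exel crossed products, with $K_0=(\Z/40\Z)\oplus\Z$ and $K_1=(\Z/30\Z)\oplus\Z$. They represent multiplication by $\lambda=6+\sqrt{-5}$ on the two ideal classes of $\Z[\sqrt{-5}]$. Since $\lambda$ has prime norm $41$, inverting it does not change the class group. So $M_A$ and $M_B$ are non-isomorphic invertible modules over the Dedekind domain $\Z[\lambda,\lambda^{-1}]$, and they become isomorphic modulo every non-zero ideal. Thus $G_A$ and $G_B$ have the same finite quotients and the same von Neumann algebra. By Corollary~\ref{cor-dil}, applied to the transposes, their $C^*$-algebras are nevertheless different.
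\end{examples}

\end{document}
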